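\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{rema}[theo]{Remark}

\newcommand{\Ric}{{\rm Ric}}
\newcommand{\ddbar}{\sqrt{-1}\partial\bar\partial}
\def\<{\langle}
\def\>{\rangle}

\begin{document}

\title{A Short Proof of the Scalar Curvature Bound for K\"ahler-Ricci Flows
over Minimal Manifolds of General Type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction and setup}

Let $(X,\omega_0)$ be a closed K\"ahler manifold of complex dimension $n$, and let
$\tilde\omega_t$ solve the normalized K\"ahler-Ricci flow
\begin{equation}\label{flow}
\frac{\partial\tilde\omega_t}{\partial t}=-\Ric(\tilde\omega_t)-\tilde\omega_t,
\qquad \tilde\omega_0=\omega_0 .
\end{equation}
This note gives a short proof of a theorem of Z. Zhang \cite{zhang}.

\begin{theo}\label{main}
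Let $X$ be a minimal model of general type, that is, let $K_X$ be nef and big.
For every initial K\"ahler metric $\omega_0$ there is a constant $C$ such that the
scalar curvature $R$ of $\tilde\omega_t$ satisfies $|R|\leqslant C$ on
$X\times[0,\infty)$.
\end{theo}

The proof in \cite{zhang}, and its extension to semi-ample $K_X$ by Song and Tian
\cite{st16}, have two substantial parts. The first is a lower bound for the volume
form. It rests on the $L^\infty$ estimate for degenerate complex Monge-Amp\`ere
equations \cite{egz,zhang06}, which extends Ko\l odziej's theorem \cite{kol} and
now has other proofs \cite{gpt,gl}. The second, following \cite{st07} and Perelman
\cite{set}, consists of a gradient estimate and a Laplacian estimate, each using a
quotient as test function.

We replace the first part by one application of the maximum principle with an
explicit barrier, a small power of the norm of a holomorphic section. This needs
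no pluripotential theory, no Monge-Amp\`ere equation and no integral estimate. We
replace the second part by a single inequality
$(\frac{\partial}{\partial t}-\Delta)Q\leqslant C-Q$, where $Q$ is a sum of four
terms. The Schwarz estimate between the two parts is the one in \cite{st07,zhang},
and we include its proof.

Below, $C$ and $c$ are positive constants independent of time, which may change
from line to line. Norms, inner products $(\cdot,\cdot)$ and
$\Delta=g^{i\bar j}\partial_i\partial_{\bar j}$ refer to $\tilde\omega_t$ unless
marked otherwise, and $|\nabla f|^2=g^{i\bar j}f_if_{\bar j}$. We write
$\<\tilde\omega_t,\alpha\>$ for the trace of a $(1,1)$-form $\alpha$, and put
$\Ric=\Ric(\tilde\omega_t)$, $R=\<\tilde\omega_t,\Ric\>$ and
$\Box=\frac{\partial}{\partial t}-\Delta$.

We start with standard facts that hold on any $X$. For a smooth volume form
$\Omega$, set
$$\omega_\infty=\ddbar\log\Omega,\qquad
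v=\log\frac{\tilde\omega_t^n}{\Omega},\qquad
\phi=\<\tilde\omega_t,\omega_\infty\>.$$
The definition of the Ricci form and the trace of \eqref{flow} give
\begin{equation}\label{v}
\Ric=-\omega_\infty-\ddbar v,\qquad
\frac{\partial v}{\partial t}=-R-n,\qquad
\Box v=\phi-n.
\end{equation}
Hence $\frac{\partial}{\partial t}\Ric=\ddbar R$. Since
$\frac{\partial}{\partial t}g^{i\bar j}=R^{i\bar j}+g^{i\bar j}$, it follows that
\begin{equation}\label{R}
\Box R=|\Ric|^2+R.
\end{equation}
Expanding $|\Ric\pm\tilde\omega_t|^2\geqslant0$ gives
\begin{equation}\label{ric}
|\Ric|^2\geqslant 2|R|-n.
\end{equation}
Thus $\Box\bigl(e^t(R+n)\bigr)\geqslant0$, and the maximum principle yields
$R+n\geqslant-Ce^{-t}$. Integrating $\frac{\partial v}{\partial t}=-R-n$ in time,
we get
\begin{equation}\label{easy}
R\geqslant-C,\qquad v\leqslant C.
\end{equation}

\section{The general type case}

Assume from now on that $K_X$ is nef and big. Then $X$ is projective by
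Moishezon's theorem. We quote four classical results. The first two are also
used in \cite{zhang}.

\begin{itemize}
\item[(a)] Since $K_X$ is nef, \eqref{flow} has a smooth solution for all
$t\geqslant0$ \cite{tsuji,tz}.
\item[(b)] \emph{Base point free theorem} \cite[Theorem 3.3]{km}. For some
$m\geqslant1$, the bundle $mK_X$ is generated by global sections.
\item[(c)] \emph{Kodaira's lemma} \cite[\S2.2]{laz}. If $L$ is ample, then
$kK_X-L$ has a nonzero holomorphic section for some $k\geqslant1$.
\item[(d)] \emph{\L ojasiewicz's gradient inequality} \cite{loj,feehan}. If $f$ is
holomorphic near $p\in\mathbb C^n$ and $f(p)=0$, there are $b\in(0,1)$ and $c>0$
such that $|\partial f|\geqslant c|f|^{1-b}$ near $p$, in the Euclidean norm.
\end{itemize}

Let $s_0,\dots,s_N$ be a basis of $H^0(X,mK_X)$, and let
$F:X\to\mathbb{CP}^N$ be the holomorphic map it defines. We choose the volume form
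$\Omega=(\sum_a|s_a|^2)^{1/m}$. Then
$$\omega_\infty=F^*\omega\geqslant0,$$
where $\omega$ is a multiple of the Fubini-Study metric. The goal of this section
is a lower bound for $v$.

Take $L$, $k$ and a section $s$ as in (c), and let $E=\{s=0\}$. Give $L$ a
Hermitian metric whose curvature form is $k\theta$, with $\theta$ K\"ahler. Give
$K_X$ the metric $\Omega^{-1}$, whose curvature form is $\omega_\infty$. After
scaling $s$, the function $\rho=\frac1k\log|s|^2$ satisfies
\begin{equation}\label{rho}
\rho\leqslant0,\qquad \omega_\infty+\ddbar\rho=\theta\quad\text{on }X\setminus E,
\end{equation}
and tends to $-\infty$ along $E$.

We claim that for some $\delta\in(0,\frac12]$,
\begin{equation}\label{loj}
e^{n\delta\rho}\bigl(1+|\partial\rho|_\theta^2\bigr)\geqslant c
\quad\text{on }X\setminus E.
\end{equation}
Near a point of $E$, the function $k\rho$ is $\log|f|^2$ plus a smooth function,
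where $f$ is holomorphic and vanishes at the point. By (d),
$|\partial\rho|_\theta\geqslant c|f|^{-b}-C$. So
$|\partial\rho|^2_\theta\geqslant ce^{-kb\rho}$ on a smaller neighborhood. Cover
$E$ by finitely many such neighborhoods, and choose $\delta$ so that
$n\delta\leqslant kb$ for each of them. As $\rho\leqslant0$, \eqref{loj} holds on
their union. On the rest of $X$ it holds because $\rho$ is bounded there.

For $0<\epsilon\leqslant\frac12$, define the barrier
$$\psi=e^{\delta\rho}+\epsilon\rho\qquad\text{on }X\setminus E .$$
Put $\lambda=\delta e^{\delta\rho}+\epsilon$, so that
$\delta^2e^{\delta\rho}\leqslant\lambda\leqslant1$. By \eqref{rho} and
$\omega_\infty\geqslant0$,
\begin{align*}
\omega_\infty+\ddbar\psi
&=(1-\lambda)\omega_\infty+\lambda\theta
+\delta^2e^{\delta\rho}\sqrt{-1}\partial\rho\wedge\bar\partial\rho\\
&\geqslant\delta^2e^{\delta\rho}
\bigl(\theta+\sqrt{-1}\partial\rho\wedge\bar\partial\rho\bigr)>0.
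\end{align*}
Taking top powers and using \eqref{loj}, we find $c_0>0$, independent of
$\epsilon$, with
\begin{equation}\label{barrier}
(\omega_\infty+\ddbar\psi)^n\geqslant
\delta^{2n}e^{n\delta\rho}\bigl(1+|\partial\rho|_\theta^2\bigr)\theta^n
\geqslant c_0\,\Omega .
\end{equation}
Now \eqref{v} and the arithmetic-geometric mean inequality give, on $X\setminus E$,
$$\Box(v-\psi)=\<\tilde\omega_t,\omega_\infty+\ddbar\psi\>-n
\geqslant n\,(c_0e^{-v})^{1/n}-n .$$

Fix $T<\infty$. Since $v-\psi\to+\infty$ along $E$, this function attains its
minimum over $(X\setminus E)\times[0,T]$. At a minimum point either $t=0$, or
$\Box(v-\psi)\leqslant0$ and hence $v\geqslant\log c_0$. In both cases
$v\geqslant-C$ at that point, with $C$ independent of $\epsilon$ and $T$. Because
$\epsilon\rho\leqslant\psi\leqslant1$, we conclude that
$$v\geqslant\epsilon\rho-C-1\qquad\text{on }(X\setminus E)\times[0,T].$$
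Let $\epsilon\to0$, and use the continuity of $v$ across $E$. Together with
\eqref{easy}, this proves
\begin{equation}\label{vbound}
|v|\leqslant C\qquad\text{on }X\times[0,\infty).
\end{equation}

\begin{rema}
The minimum argument is the Ahlfors-Schwarz lemma for volume forms, and building
negatively curved volume forms from Kodaira's lemma is an idea found in
Carlson-Griffiths \cite{cg}. The term $\epsilon\rho$ is Tsuji's device
\cite{tsuji}, and powers of $|s|$ are the usual potentials of cone metrics
\cite{don}. Song and Tian \cite[Proposition 2.1]{st16} also bound the volume form
with a barrier, which they obtain by solving Monge-Amp\`ere equations and applying
the $L^\infty$ estimate. The point added here is that, by (d), the bounded function
$e^{\delta\rho}$ already suffices: its one large Hessian eigenvalue makes up for
the $n-1$ small ones.
\end{rema}

\section{Remaining estimates}

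\subsection{Parabolic Schwarz estimate}

We recall the computation of \cite{yau,st07}. Let $h_{\alpha\bar\beta}$ be the
components of $\omega$, let $S$ be its curvature tensor, and let $K>0$ bound its
bisectional curvature from above. Then
$\phi=g^{i\bar j}h_{\alpha\bar\beta}F^\alpha_i\overline{F^\beta_j}$. Use normal
coordinates for $\tilde\omega_t$ at a point and for $\omega$ at its image, and put
$H=\sum|F^\alpha_{ij}|^2$. Differentiating, with all indices summed except $j$ in
the first formula, we have
$$\phi_j=F^\alpha_{ij}\overline{F^\alpha_i},\qquad
\frac{\partial\phi}{\partial t}=(\Ric,\omega_\infty)+\phi,$$
$$\Delta\phi=(\Ric,\omega_\infty)+H-S_{\alpha\bar\beta\gamma\bar\mu}
F^\alpha_i\overline{F^\beta_i}F^\gamma_j\overline{F^\mu_j}.$$
Therefore
\begin{equation}\label{schwarz}
|\nabla\phi|^2\leqslant\phi H,\qquad \Box\phi\leqslant\phi+K\phi^2-H.
\end{equation}
Where $\phi>0$, this gives $\Box\log\phi\leqslant1+K\phi$, and so by \eqref{v},
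$$\Box\bigl(\log\phi-(K+1)v\bigr)\leqslant1+(K+1)n-\phi .$$
At a positive maximum of $\phi e^{-(K+1)v}$ over $X\times[0,T]$, either $t=0$ or
$\phi\leqslant1+(K+1)n$. By \eqref{vbound}, there is thus a constant $A>0$ with
$\phi\leqslant A$ for all time. Putting this back into \eqref{schwarz}, we obtain
\begin{equation}\label{phi}
0\leqslant\phi\leqslant A,\qquad \Box(A\phi)\leqslant C-|\nabla\phi|^2 .
\end{equation}

\subsection{Gradient and scalar curvature estimate}

The Bochner formula and the flow equation give
\begin{align*}
\Delta|\nabla v|^2&=R_{i\bar j}v_{\bar i}v_j+|\nabla\nabla v|^2
+|\nabla\bar\nabla v|^2+2{\rm Re}(\nabla\Delta v,\nabla v),\\
\frac{\partial}{\partial t}|\nabla v|^2&=R_{i\bar j}v_{\bar i}v_j+|\nabla v|^2
+2{\rm Re}\Bigl(\nabla\frac{\partial v}{\partial t},\nabla v\Bigr)
\end{align*}
in normal coordinates. Subtracting, and using $\nabla\Box v=\nabla\phi$, we get
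$$\Box|\nabla v|^2\leqslant2|\nabla v|^2+|\nabla\phi|^2-|\nabla\bar\nabla v|^2 .$$
Since $\omega_\infty\geqslant0$, we have $|\omega_\infty|\leqslant\phi\leqslant A$.
So \eqref{v} implies
$$|\nabla\bar\nabla v|^2=|\Ric+\omega_\infty|^2\geqslant\tfrac12|\Ric|^2-A^2 .$$
With \eqref{phi}, this yields
\begin{equation}\label{grad}
\Box\bigl(|\nabla v|^2+A\phi\bigr)\leqslant2|\nabla v|^2-\tfrac12|\Ric|^2+C .
\end{equation}
As $v$ and $\phi$ are bounded, we also have
\begin{equation}\label{square}
\Box(v^2)=2v(\phi-n)-2|\nabla v|^2\leqslant C-2|\nabla v|^2 .
\end{equation}

Now set
$$Q=R+4\bigl(|\nabla v|^2+A\phi\bigr)+6v^2 .$$
Add \eqref{R}, four times \eqref{grad} and six times \eqref{square}. Then use
\eqref{ric}, and finally the bounds on $v$ and $\phi$:
$$\Box Q\leqslant R-|\Ric|^2-4|\nabla v|^2+C
\leqslant-R-4|\nabla v|^2+C\leqslant C-Q .$$
The maximum principle gives $Q\leqslant C$ on $X\times[0,\infty)$. Hence
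$R\leqslant Q\leqslant C$. The lower bound for $R$ is in \eqref{easy}, so
Theorem~\ref{main} follows. \qed

\begin{rema}
The function $Q$ is of Bernstein's classical type. Absorbing $|\Ric|^2$ with the
gradient of a Ricci potential is the mechanism of \cite{set,st07,zhang}. It also
appears in \cite{zz}, where Theorem~\ref{main} is an input to the proof that
$R\to-n$ uniformly. The combination $|\nabla v|^2+A\phi$ is used on a finite time
interval by Jian and Song \cite[\S4]{js}. Here the term $v^2$ supplies the damping
needed for infinite time, and no gradient bound has to be proved beforehand.
\end{rema}

\section{Remarks}

The argument also recovers the other estimates of \cite{zhang} for $T=\infty$.
The bounds $Q\leqslant C$ and $R\geqslant-C$ give $|\nabla v|\leqslant C$. The
metric potential $u$ used there satisfies $\frac{\partial u}{\partial t}+u=v$ and
$u(0,\cdot)=0$, so \eqref{vbound} bounds both $u$ and
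$\frac{\partial u}{\partial t}$. Thus the $L^\infty$ estimate along this flow is a
consequence of Section 2.

Bigness is needed only for the base point free theorem and for the barrier. If
$K_X$ is semi-ample of Kodaira dimension $\kappa$, Section 3 applies to
$v+(n-\kappa)t$, with $\Box\bigl(v+(n-\kappa)t\bigr)=\phi-\kappa$, once this
function is known to be bounded. This shortens the last step of \cite{st16}. Our
barrier does not give that bound when $\kappa<n$.

\end{document}
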